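\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\e}{\epsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tO}{\widetilde{O}}

\title{Optimal Testers for Distributions of Huge Objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the huge object model of Goldreich and Ron, a tester samples a distribution over $n$-bit strings and pays for every bit that it reads. We improve the main testers known in this model.
\begin{itemize}
\item Every label-invariant property of distributions with support size at most $m$ is testable with $\poly(1/\e)\cdot m/\log m$ queries. For constant $\e$, this is optimal for testing uniformity over an $m$-subset, support size, and being $m$-grained, where the best previous bound was linear in $m$. In contrast, non-adaptive testing of support size requires $\Omega(m)$ queries. This settles a question of Adar, Fischer and Levi.
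\item Every property that is closed under mapping is testable with $\tO(s/\e)$ queries, where $s$ is its sample complexity \emph{in the huge object model} (at proximity $\e/4$). Goldreich and Ron proved such a bound with the sample complexity of the standard model, and asked for this stronger form.
\item Uniformity is testable with $\tO(m/\e+\sqrt m/\e^2)$ queries, and equality of two distributions with $\tO(m^{2/3}/\e^{4/3}+\sqrt m/\e^2)$ queries. For long strings, both bounds are optimal up to logarithmic factors.
\end{itemize}
\end{abstract}

\section{Introduction}

A distribution tester is usually charged one unit per sample. This is unrealistic when each sample is a very long string, and so Goldreich and Ron~\cite{GR} introduced the \emph{Distributions of Huge Objects} (DoHO) model, which charges for the individual bits read. Their main testers come from a single transformation: restrict all samples to the same $\Theta(\e^{-1}\log(m/\e))$ random locations, and pass the restrictions to a tester for the standard model. The resulting query complexity is essentially the product of $\log m$, of $1/\e$, and of the sample complexity in the standard model.

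We show that each of the three factors can be improved. The first may look inherent, because telling $m$ strings apart takes $\log m$ bits. Nevertheless, our main tester reads only a constant number of bits per sample on average (for constant $\e$), and it uses asymptotically no more samples than the best tester that reads everything.

\subsection{The model}

We identify distributions with random variables, and write $X(x)$ for $\Pr[X=x]$. Let $\Delta$ denote relative Hamming distance. For distributions $X,Y$ over $\bits^n$, let $\dist(X,Y)$ be the minimum of $\E[\Delta(X,Y)]$ over all couplings. The words \emph{close} and \emph{far} refer to this earth mover's distance. The words \emph{TV-close} and \emph{TV-far} refer to the total variation distance $\TV$, which upper-bounds it.

A \emph{tester} for a set $\D$ of distributions gets $n$, $\e$, and oracle access to independent samples of an arbitrary distribution $X$. With probability at least $2/3$, it must accept if $X\in\D$, and reject if $\dist(X,Y)>\e$ for all $Y\in\D$. Its \emph{query complexity} is the worst-case total number of bits read. It is \emph{non-adaptive} if its queries do not depend on the answers. In the \emph{standard model}, samples are seen in full and the distance is $\TV$.

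A property $\D$ is \emph{closed under mapping} if $X\in\D$ implies $f(X)\in\D$ for every $f:\bits^n\to\bits^n$. It is \emph{label-invariant} if this holds for bijections. A distribution is \emph{$m$-grained} if all its probabilities are multiples of $1/m$.

\subsection{Our Results}

\subsubsection{Properties of distributions with bounded support}

\begin{theorem}[Testing label-invariant properties]\label{thm:main}
For all $n$ and $m\ge2$, every label-invariant property whose members have support size at most $m$ can be tested with $\poly(1/\e)\cdot m/\log m$ queries. The polynomial does not depend on the property or on $n$.
\end{theorem}

Nothing is assumed about the support of the tested distribution. The theorem covers the three properties of~\cite[Thm.~1.9]{GR}, for which that paper obtains $\poly(1/\e)\cdot\tO(m)$ queries. Applying its transformation to the estimators of~\cite{VV17} gives $O(m)$ queries for constant $\e$ (cf.~\cite{AFL}), which is the best previous bound that we know of.

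\begin{corollary}[Tight bounds]\label{cor:tight}
For every sufficiently small constant $\e>0$, the query complexity of testing each of the following properties is $\Theta(m/\log m)$.
\begin{enumerate}
\item Having support size at most $m$, for $m\le 2^{n-\Omega(n)}$.
\item Being $m$-grained, for $m\le 2^{n-\Omega(n)}$.
\item Being uniform over some set of size $m$, for $m\le n$.
\end{enumerate}
\end{corollary}

The lower bounds here are known. They are Proposition~2.8 and Theorems~2.12 and~2.13 of~\cite{GR}. The last two rely on the conjecture that testing $m$-grainedness over a domain of size $O(m)$ takes $\Omega(m/\log m)$ samples in the standard model, which was proved by Canonne, Sen and Yang~\cite{CSY}.

Adar, Fischer and Levi~\cite{AFL} asked whether testing support size with two-sided error requires $\omega(m/\log m)$ queries, even for non-adaptive testers, and they expected a lower bound of $\Omega(m)$. Corollary~\ref{cor:tight} shows that the answer is negative for general testers. For non-adaptive testers their expectation is right, and so the $O(m)$ bound above is tight for such testers.

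\begin{theorem}[Adaptivity is necessary]\label{thm:nonadaptive}
There are constants $\e_0,C>0$ such that, for $n\ge C\log m$, every non-adaptive tester for having support size at most $m$ makes $\Omega(m)$ queries at proximity $\e_0$.
\end{theorem}

\subsubsection{A general bound on the query complexity}

\begin{theorem}[Testing properties that are closed under mapping]\label{thm:mapping}
Let $\D$ be closed under mapping, and suppose that it is testable \emph{in the DoHO model} with $s$ samples at proximity $\e/4$. Then $\D$ has a non-adaptive tester at proximity $\e$ that takes $O(s)$ samples and makes $O(\e^{-1}\log(s/\e))$ queries to each. One-sided error is preserved.
\end{theorem}

Theorem~1.6 of~\cite{GR} has the same conclusion with $s$ the sample complexity in the standard model (at proximity $\e/2$). The DoHO sample complexity is never larger than the standard one, and it can be exponentially smaller~\cite[Sec.~2.2]{GR}. The stronger statement appeared in the conference version of~\cite{GR}, but the journal version withdraws it and poses it as a question. Theorem~\ref{thm:mapping} answers this question, with $\e/4$ in place of $\e/2$.

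\subsubsection{The dependence on the proximity parameter}

The bounds of~\cite{GR} are $\tO(m/\e^3)$ for uniformity and $\tO(m^{2/3}/\e^{7/3}+\sqrt m/\e^3)$ for equality. We obtain the right powers of $\e$.

\begin{theorem}[Testing equality]\label{thm:equality}
Let $s=m^{2/3}/\e^{4/3}+\sqrt m/\e^2$. Given two distributions, one of which has support size at most $m$, one can distinguish their being equal from their being $\e$-far with $O(s\log(m/\e))$ queries. If $n\ge C\log m$ and $\e\le\e_0$, then $\Omega(s)$ queries are necessary.
\end{theorem}

\begin{theorem}[Testing uniformity and being grained]\label{thm:uniform}
Let $s=m/\e+\sqrt m/\e^2$. Being $m$-grained can be tested with $\tO(s)$ queries, and so can uniformity over some $m$-subset when $\e\ge\lceil\log m\rceil/n$. If $n\ge Cs\log m$ and $\e\le\e_0$, then both tasks require $\Omega(s/\log^2m)$ queries.
\end{theorem}

Here $C$ and $\e_0$ are absolute constants. We do not optimize the polynomial in Theorem~\ref{thm:main}, the logarithmic gaps in the last two theorems remain open, and we make no claims about running time.

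\subsection{Orientation and Techniques}

\paragraph{Conventions.} Logarithms are binary, $m\ge2$, and $\e\in(0,1)$. A \emph{random sequence} $J$ consists of independent uniform locations, and $x_J$ lists the bits of $x$ at these locations. If $\Delta(x,y)>\delta$, then $\Pr_J[x_J=y_J]\le e^{-\delta|J|}$.

\paragraph{Our main tester.} Valiant and Valiant~\cite{VV16} learn the multiset of probabilities of a distribution, down to the scale $1/m$, from $O(m/\log m)$ samples. This cost is almost linear in $m$. Hence, the same number of samples suffices for learning a cell that holds a $1/\log m$ fraction of the probability, even if all samples outside the cell are thrown away. Only the samples inside the cell need to be identified, at $O(\log m)$ queries each.

We let the cell consist of the strings that agree with a sampled \emph{pivot} on a few random locations. A string that is far from the pivot is then discarded after a constant number of queries. This fails if much of the probability lies near the pivot. A volume argument shows that only about $\sqrt m$ strings can be such pivots, and so they hardly affect the scale $1/m$.

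\paragraph{The other testers.} For Theorem~\ref{thm:mapping}, we apply the given tester to a projection of $X$. The difficulty is that projecting may bring $X$ close to $\D$. We show that in that case the given tester would accept some distribution near $X$ that it is required to reject. For Theorems~\ref{thm:equality} and~\ref{thm:uniform}, we project at all scales. Moving strings a distance $\delta$ costs $\e$ only if an $\e/\delta$ fraction of the probability moves, so long projections need only crude tests.

\paragraph{Lower bounds.} For Theorem~\ref{thm:nonadaptive}, we mix a moment-matching instance with a fixed distribution of small support. The fixed part masks every view of fewer than $\Omega(\log m)$ bits.

\subsection{Related work}

One-sided testing of support size takes $\Theta(m\log m)$ queries for constant $\e$~\cite{AFL}, so two-sided error is essential in Theorem~\ref{thm:main}. In the standard model, this property has sample complexity $\Theta(m/(\e\log m))$~\cite{Wang}. Notions of adaptivity in the DoHO model are studied in~\cite{AF}, and index-invariant properties in~\cite{CFGMS}.

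Several of our ingredients are borrowed. Random projections, writing indices into a few locations, and moving lower bounds between the models by codes all come from~\cite{GR}. Subsampling the domain is a standard idea in streaming (e.g.,~\cite{BJKST}), and our cells are those of the bit-sampling hash of~\cite{IM}. Bounding earth mover's distance by a hierarchy of partitions goes back to~\cite{Cha,IT}. It was used for the Hamming cube in~\cite{AIK} and for testing in~\cite{DNNR}, and multi-scale querying for support size appears in~\cite{AFL}. The moment-matching variables of Section~\ref{sec:nonadaptive} follow Wu and Yang~\cite{WY}.

\subsection{Organization}

Theorems~\ref{thm:main}, \ref{thm:nonadaptive} and~\ref{thm:mapping} are proved in Sections~\ref{sec:main}, \ref{sec:nonadaptive} and~\ref{sec:mapping}, respectively. Section~\ref{sec:eps} proves Theorems~\ref{thm:equality} and~\ref{thm:uniform}.

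\section{Label-Invariant Properties}\label{sec:main}

The \emph{count function} of a distribution $Z$ is $N_Z(t)=|\{z:Z(z)>t\}|$. We show how to estimate it with few queries when the strings are short, and then reduce testing to this task.

\subsection{Estimating the count function from full samples}

For $x>0$, let $e_x(t)$ equal $1/x$ for $0\le t<x$, and $0$ otherwise. Then $N_Z=\sum_z Z(z)\,e_{Z(z)}$, where the sum is over the support. For $\lambda\ge0$ we have
\begin{equation}\label{eq:ex}
\int_\lambda^\infty|e_x-e_y|\;\le\;2\,\bigl|\ln\max(x,\lambda)-\ln\max(y,\lambda)\bigr|.
\end{equation}
Indeed, the integral is at most $2(1-x/y)$ if $\lambda\le x\le y$, it equals $1-\lambda/y$ if $x<\lambda\le y$, and it vanishes if $x,y<\lambda$.

A \emph{histogram} is a finitely supported $h:(0,1]\to[0,\infty)$ with $\sum_x xh(x)=1$, viewed as placing mass $xh(x)$ at $x$. The histogram of $P$ is $h_P(x)=|\{z:P(z)=x\}|$. Let $R_\lambda(h,h')$ be the least cost of turning $h$ into $h'$, where moving a unit of mass from $x$ to $y$ costs $|\ln\max(x,\lambda)-\ln\max(y,\lambda)|$.

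\begin{theorem}[Valiant and Valiant {\cite[Thm.~2]{VV16}}]\label{thm:vv}
There is an algorithm such that, for all sufficiently large $\nu$, all $\omega\in[1,\ln\nu]$ and every discrete distribution $P$, the following holds. Given $\nu$ samples of $P$, with probability $1-\exp(-\nu^{\Omega(1)})$ it outputs a histogram $h$ with $R_{\omega/(\nu\ln\nu)}(h,h_P)=O(1/\sqrt\omega)$.
\end{theorem}

Set $\widehat N=\sum_x xh(x)\,e_x$. By Eq.~\eqref{eq:ex}, if $1/\ln\nu\le\lambda\nu\le1$, then with the same probability
\begin{equation}\label{eq:vv}
\int_\lambda^\infty|\widehat N-N_P|=O\bigl((\lambda\nu\ln\nu)^{-1/2}\bigr).
\end{equation}

For large probabilities the empirical distribution is good enough.

\begin{lemma}[The empirical estimate]\label{lem:empirical}
Let $\alpha,\theta\in(0,1)$, and let $\widehat Z$ be the empirical distribution of $s=\lceil1/(\alpha^2\theta)\rceil$ samples of $Z$. Then $\E\int_\theta^1|N_{\widehat Z}-N_Z|\le2\alpha$.
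\end{lemma}

\begin{proof}
The integral is at most $\sum_z|\max(\widehat Z(z),\theta)-\max(Z(z),\theta)|$. Fix $z$, and write $p=Z(z)$ and $\hat p=\widehat Z(z)$. If $p\ge\theta/2$, the corresponding term has expectation at most $\sqrt{p/s}\le\sqrt2\,\alpha p$. Otherwise, the term equals $(\hat p-\theta)_+\le(\hat p-p)^2/(2\theta)$, whose expectation is at most $\alpha^2p/2$. Now sum over $z$.
\end{proof}

\subsection{Estimating the count function with few queries}

\begin{theorem}[Estimation with bit queries]\label{thm:estimate}
Let $A\ge1$, $\alpha,\tau\in(0,1/2)$, $L=\log(1/\tau)$ and $\ell\le AL$. There is an algorithm that makes $\poly(A/\alpha)/(\tau L)$ queries to samples of any distribution $Z$ over $\bits^\ell$, and with probability at least $0.9$ outputs a function $\widehat N$ such that $\int_\tau^1|\widehat N-N_Z|\le\alpha$.
\end{theorem}

\begin{proof}
By Markov's inequality and a rescaling of $\alpha$, it suffices to achieve expected error $O(\alpha)$. Let $C_0$ be a large constant. If $L<C_0(A/\alpha)^{10}$, we apply Lemma~\ref{lem:empirical} with $\theta=\tau$ and read the samples in full. This takes $O(AL/(\alpha^2\tau))=\poly(A/\alpha)/(\tau L)$ queries. So assume that $A,1/\alpha\le L^{0.1}$ and that $L$ exceeds any constant we need.

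Let $r=\lceil2\log L\rceil$. On $[2^r\tau,1]$ we again use Lemma~\ref{lem:empirical}. Since $2^r\ge L^2$, this takes $O(A/(\alpha^2\tau L))$ queries. We treat the remaining intervals
\[
[\theta,2\theta],\qquad \theta=2^{j-1}\tau,\qquad j=1,\dots,r,
\]
one at a time, aiming at expected error $O(a)$ on the $j$th one, where $a=\alpha/j^2$. Note that $\theta\le L^2\tau$ and $L^{-0.2}\le a<1/2$. Fix $j$, let $\|\cdot\|$ be the $L_1$-norm on $[\theta,2\theta]$, and set
\[
\delta=\frac1{16A^2},\qquad k=\Bigl\lceil\frac{\ln(AL)}{\delta}\Bigr\rceil,\qquad K=\frac1\delta+2,\qquad s=\Bigl\lceil\frac1{a^2\theta L}\Bigr\rceil .
\]
Our assumptions give $k\le L/10$ and $\theta s\le1$.

\paragraph{The basic procedure.}
\begin{enumerate}
\item Select a random sequence $I\in[\ell]^k$, draw a \emph{pivot} $z^*\sim Z$, and read $z^*_I$. Its \emph{cell} is $S=\{z:z_I=z^*_I\}$.
\item Draw $s$ samples. Read each of them along $I$, stopping at the first disagreement with the pivot. Read in full those that belong to $S$. If this step is about to exceed $sK/a$ queries, \emph{abort} and output the zero function.
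\item Let $\nu$ be the number of samples in $S$, and let $\hat w=\nu/s$. Apply Theorem~\ref{thm:vv} to these $\nu$ samples, obtaining $\widehat N_S$. Output $G(t)=\min\bigl(1/\theta,\,\widehat N_S(t/\hat w)/\hat w\bigr)$, or $G=0$ if $\nu=0$.
\end{enumerate}
Let $w=Z(S)$. The procedure tries to approximate
\[
F(t)=\frac{|\{z\in S:Z(z)>t\}|}{w}.
\]
For every $I$, the cells partition the domain and each is selected with its own probability. Hence $\E[F(t)]=N_Z(t)$. Also, $0\le F\le1/\theta$ on $[\theta,2\theta]$.

\begin{claim}[Accuracy]\label{clm:accuracy}
If the abort rule is removed, then $\E\|G-F\|=O(a)$.
\end{claim}

\begin{proof}
Since $\|G-F\|\le1$ always holds, we may ignore events of probability $O(a)$. There are at most $2^k\le\tau^{-0.1}$ cells, so $w\ge a\tau^{0.1}$ except with probability $a$. In that case $sw\ge\tau^{-0.9}L^{-3.2}\ge2\tau^{-1/2}$. By Chebyshev's inequality, $|\hat w-w|\le aw$ except with probability $1/(a^2sw)\le a$. In particular, $\nu\ge\tau^{-1/2}$.

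Condition on $S$ and $\nu$. The retained samples are then independent samples of $P$, the distribution $Z$ conditioned on $S$. For $\lambda=\theta/\hat w$ we have $\lambda\nu=\theta s\le1$ and
\[
\lambda\nu\ln\nu\ge\frac{\ln\nu}{a^2L}\ge\frac{\ln2}{2a^2}\ge1 .
\]
Thus Eq.~\eqref{eq:vv} gives $\int_\lambda^\infty|\widehat N_S-N_P|=O(a)$, except with probability $\exp(-\nu^{\Omega(1)})\le a$. After a change of variable, this says that $\widehat N_S(t/\hat w)/\hat w$ is within $O(a)$, in the norm $\|\cdot\|$, of
\[
N_P(t/\hat w)/\hat w=\sum_z P(z)\,e_{\hat wP(z)}(t).
\]
The same sum with $w$ in place of $\hat w$ equals $F$. By Eq.~\eqref{eq:ex}, the two sums differ in norm by at most $2|\ln(\hat w/w)|=O(a)$. Finally, truncating at $1/\theta$ does not increase the distance to $F$.
\end{proof}

\begin{claim}[The loss due to aborting]\label{clm:abort}
$\E\bigl[\mathbf 1_{\rm abort}\cdot\|F\|\bigr]\le2a$.
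\end{claim}

\begin{proof}
Let $c(I,z)$ be the expected number of queries that Step~2 spends on one sample when the pivot is $z$ (and there is no abort rule). It depends on $z$ only through its cell. Given $I$ and the pivot $z$, Markov's inequality bounds the probability of aborting by $\min(1,a\,c(I,z)/K)$. Moreover, $\|F\|\le w^{-1}\sum_{z\in S}\min(Z(z),\theta)$. Summing over the cells, we get
\begin{equation}\label{eq:abort}
\E\bigl[\mathbf 1_{\rm abort}\cdot\|F\|\bigr]\le\sum_z\min(Z(z),\theta)\cdot\E_I\bigl[\min(1,a\,c(I,z)/K)\bigr].
\end{equation}

Let $B(z)$ be the Hamming ball of relative radius $\delta$ around $z$. Consider a sample outside $B(z)$. Over the choice of $I$, the expected number of locations read until a disagreement is at most $1/\delta$, and the sample is read in full with probability at most $e^{-\delta k}\le1/\ell$. A sample inside $B(z)$ costs at most $k+\ell$ queries. Hence
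\[
\E_I[c(I,z)]\le1/\delta+1+(k+\ell)\,Z(B(z)).
\]
Call $z$ \emph{crowded} if $Z(B(z))>1/(k+\ell)$. Every other $z$ has $\E_I[c(I,z)]\le K$, and so these strings contribute at most $a$ to Eq.~\eqref{eq:abort}.

The binary entropy satisfies $H(\delta)\le2\sqrt\delta=1/(2A)$, so a ball contains at most $2^{H(\delta)\ell}\le\tau^{-1/2}$ strings. Since $\sum_{z\in\bits^\ell}Z(B(z))$ equals the size of a ball, at most $(k+\ell)\tau^{-1/2}$ strings are crowded. They contribute at most $\theta(k+\ell)\tau^{-1/2}\le L^2(k+\ell)\sqrt\tau\le a$.
\end{proof}

\paragraph{Conclusion.} By the two claims, the actual output $\widehat F$ of the basic procedure satisfies $\E\|\widehat F-F\|=O(a)$. We run the procedure $\lceil1/a^2\rceil$ times independently, and define $\widehat N$ on $[\theta,2\theta]$ as the average output. At each $t$, the average of the corresponding values $F(t)$ has mean $N_Z(t)$ and standard deviation at most $a/\theta$. Hence $\E\|\widehat N-N_Z\|=O(a)$.

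The total expected error is $2\alpha+\sum_jO(\alpha/j^2)=O(\alpha)$. One run makes at most $k+sK/a=O(A^2/(a^3\theta L))$ queries. Thus, the $r$ intervals together cost
\[
O\Bigl(\frac{A^2}{\alpha^5\tau L}\Bigr)\cdot\sum_{j\ge1}\frac{j^{10}}{2^j}=O\Bigl(\frac{A^2}{\alpha^5\tau L}\Bigr)
\]
queries.
\end{proof}

\subsection{The tester}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\D$ be the property and $X$ the tested distribution. Set $\ell_0=\lceil(8/\e)\ln(1280m/\e^2)\rceil$.
\begin{itemize}
\item If $n\le\ell_0$, let $\ell=n$, $Z=X$ and $\D'=\D$.
\item Otherwise, let $\ell=\ell_0$ and $Z=X_J$ for a random sequence $J\in[n]^\ell$. Let $\D'$ consist of all $f(Y)$ with $Y\in\D$ and $f:\bits^n\to\bits^\ell$.
\end{itemize}
In both cases $\D'$ is label-invariant, its members have support size at most $m$, and $X\in\D$ implies $Z\in\D'$.

\paragraph{The actual tester.} Apply Theorem~\ref{thm:estimate} to $Z$, with $\alpha=\e/8$, $\tau=\e/(8m)$ and $A=O(1/\e)$. Accept if and only if some $Y'\in\D'$ satisfies $\int_\tau^1|\widehat N-N_{Y'}|\le\alpha$. The query complexity is $\poly(1/\e)\cdot m/\log m$, and every $X\in\D$ is accepted with probability at least $0.9$.

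\paragraph{Acceptance implies that $Z$ is close to $\D'$.} Suppose that the estimate is accurate and that the tester accepts because of $Y'$. List the probabilities of $Z$ and of $Y'$ in non-increasing order as $(z_i)$ and $(y_i)$. Since both lists are sorted,
\[
\sum_i|\max(y_i,\tau)-\max(z_i,\tau)|=\int_\tau^1|N_{Y'}-N_Z|\le2\alpha .
\]
As $y_i=0$ for $i>m$, it follows that $\sum_i(y_i-z_i)_+\le2\alpha+m\tau<\e/2$. So $Z$ is $\e/2$-TV-close to a relabeling of $Y'$, which is in $\D'$.

\paragraph{If $X$ is far from $\D$, then $Z$ is far from $\D'$.} It remains to show that if $X$ is $\e$-far from $\D$, then with probability at least $0.95$ the distribution $Z$ is $\e/2$-TV-far from $\D'$. This is immediate if $n\le\ell_0$, so assume otherwise.

For independent $x,x'\sim X$, let $\beta$ be the probability that $x_J=x'_J$ and $\Delta(x,x')>\e/8$. Then $\E_J[\beta]\le e^{-\e\ell/8}$, and so $\beta\le\e^2/(64m)$ with probability at least $0.95$. Fix such a $J$. Let $\beta_\sigma$ be the probability that $\Delta(x,x')>\e/8$ given $x_J=x'_J=\sigma$, so that $\beta=\sum_\sigma Z(\sigma)^2\beta_\sigma$. By averaging, for each $\sigma$ in the support of $Z$ there is a string $g(\sigma)$ such that
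\[
\E[\Delta(X,g(\sigma))\mid X_J=\sigma]\le\e/8+\beta_\sigma .
\]
For other $\sigma$, set $\beta_\sigma=0$ and define $g(\sigma)$ arbitrarily.

Suppose that $\TV(Z,f(Y))\le\e/2$ for some $Y\in\D$ and some $f$. Let $S$ be the support of $f(Y)$, so $|S|\le m$. Couple $X$ and $Y$ so that $X_J=f(Y)$ with probability at least $1-\e/2$. By the Cauchy--Schwarz inequality,
\[
\dist(X,g(f(Y)))\le\frac\e2+\frac\e8+\sum_{\sigma\in S}Z(\sigma)\beta_\sigma\le\frac{5\e}8+\sqrt{m\beta}\le\frac{3\e}4 .
\]
For each $y$ in the support of $Y$, overwrite the first $\lceil\log m\rceil$ bits of $g(f(y))$ with a distinct index. This costs at most $\lceil\log m\rceil/n\le\e/4$. The result is an injective image of $Y$, and hence belongs to $\D$. So $X$ is $\e$-close to $\D$, a contradiction.
\end{proof}

\section{Non-Adaptive Testers}\label{sec:nonadaptive}

We begin with a moment-matching lemma, which is used again in Section~\ref{sec:eps}.

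\begin{lemma}[Mixtures of Poisson vectors]\label{lem:poisson}
Let $U,U'$ be finitely supported random variables in $[-\Lambda,\Lambda]$ with the same first $d$ moments, and let $R=4\Lambda$. Let $\mu_u$ be the law of finitely many independent Poisson variables with means $r_e+ub_e$, where $r_e\ge0$ and the means are non-negative for all values $u$ of $U$ and $U'$. Define
\[
\kappa_e=\begin{cases}(Rb_e)^2/r_e&\text{if }r_e\ge2R|b_e|>0,\\ 2R|b_e|&\text{otherwise.}\end{cases}
\]
If $\sum_e\kappa_e\le d/2$, then the mixtures $\E[\mu_U]$ and $\E[\mu_{U'}]$ are $2^{-d}$-TV-close.
\end{lemma}

\begin{proof}
Write $z_e=r_e+ub_e$. For each outcome $v=(v_e)$, the expression $\mu_u(v)=\prod_e\exp(-z_e)z_e^{v_e}/v_e!$ is an entire function of $u$, say $\sum_i\psi_i(v)u^i$. For complex $u$ we have
\[
\sum_v|\mu_u(v)|=\prod_e\exp(|z_e|-\operatorname{Re}z_e).
\]
Let $|u|=R$. Then $|z_e|-\operatorname{Re}z_e\le2R|b_e|$. If $r_e\ge2R|b_e|>0$, then $\operatorname{Re}z_e\ge r_e/2$, and so
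\[
|z_e|-\operatorname{Re}z_e=\frac{(\operatorname{Im}z_e)^2}{|z_e|+\operatorname{Re}z_e}\le\frac{(Rb_e)^2}{r_e}.
\]
Thus $\sum_v|\mu_u(v)|\le\exp(d/2)\le2^d$ on this circle, and Cauchy's formula gives $\sum_v|\psi_i(v)|\le2^dR^{-i}$. The terms with $i\le d$ are the same in both mixtures. Hence their variation distance is at most $\sum_{i>d}2^d(\Lambda/R)^i\le2^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
We may assume that $m$ is large. Let $d=2\lceil\log m\rceil$ and $\Lambda=10d^2$.

\paragraph{The weights.} No polynomial $\phi$ of degree $d$ approximates $1/v$ to within $0.1$ on $[1,\Lambda]$. Otherwise we would have $\phi(1)-\phi(2)\ge0.3$, whereas the Markov brothers' inequality gives $|\phi'|\le2.2d^2/(\Lambda-1)<0.3$. By duality, there are finitely supported $V,V'\in[1,\Lambda]$ with the same first $d$ moments such that $\E[1/V']-\E[1/V]\ge0.2$. Replace each of them by the constant $1$ with probability $1/2$. Now
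\[
p:=\E[1/V]\ge1/2\qquad\text{and}\qquad\E[1/V']\ge p+0.1 .
\]
Let $U$ take each value $v\ge1$ with probability $\Pr[V=v]/v$, and be $0$ otherwise. Define $U'$ from $V'$ in the same way. Then $U,U'\in\{0\}\cup[1,\Lambda]$ have mean $1$ and the same first $d$ moments. Also, $\Pr[U>0]=p$ and $\Pr[U'>0]\ge p+0.1$.

\paragraph{The distributions.} Let $M=\lfloor m/(p+0.05)\rfloor$, so that $m\le M\le2m$. Fix $c_1,\dots,c_M\in\bits^{n_0}$ at pairwise distance at least $1/4$, where $n_0=\Theta(\log m)$ and $n_0\le n$. Choose a constant $\gamma>0$ such that the set $B\subseteq\bits^{n_0}$ of strings of weight at most $\gamma n_0$ has size at most $m^{0.1}$.

Let $U_1,\dots,U_M$ be independent copies of $U$ (the \textsc{yes} case) or of $U'$ (the \textsc{no} case). Let $\rho$ be the measure obtained from the uniform distribution on $B$ by adding mass $U_i/M$ at each $c_i$. Its total mass $|\rho|$ is at least $1$, and is at most $3$ with probability $1-o(1)$. Let $X=\rho/|\rho|$. The tested distribution is obtained by repeating each string $\lfloor n/n_0\rfloor$ times and padding with zeros. This at most halves distances, and a query to a long string amounts to at most one query to the short one.

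The following hold with probability $1-o(1)$. In the \textsc{yes} case, the support has size at most $(p+0.01)M+m^{0.1}\le m$. In the \textsc{no} case, at least $(p+0.09)M\ge m+0.03M$ of the $c_i$'s have probability at least $1/(3M)$. Their long versions are $1/8$ apart, so for any set of $m$ strings, at least $0.03M$ of them are at distance at least $1/16$ from that set. The distance to the property is therefore at least $1/1600$, and we take $\e_0=1/2000$.

\paragraph{Emulating the tester.} Fix the coins of a non-adaptive tester that makes $q\le cm$ queries, where $c$ is a small constant. Each sample is read on a fixed set $Q\subseteq[n_0]$. Call the sample \emph{wide} if $|Q|>\gamma n_0$. Let $s=M/(200d)$. If $c$ is small enough, then there are at most $s/2$ wide samples, and at most $m$ samples altogether. Given $\rho$, consider independent Poisson variables with the following means:
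\begin{enumerate}
\item $s\cdot\rho(x)$, for each $x\in\bits^{n_0}$;
\item $2m\cdot\rho(\{x:x_Q=\sigma\})$, for each $Q$ with $|Q|\le\gamma n_0$ and each $\sigma\in\bits^Q$.
\end{enumerate}
When listed in random order, the first family yields a Poisson number of independent samples of $X$, with mean at least $s$. For each of the $|B|$ sets $Q$, the second family yields a Poisson number of independent samples of $X_Q$, with mean at least $2m$. With probability $1-o(1)$, these samples suffice for answering all queries. So it is enough to show that the Poisson vector has nearly the same law in the two cases.

\paragraph{Indistinguishability.} We switch the $U_i$'s from $U$ to $U'$ one at a time, applying Lemma~\ref{lem:poisson} with the other weights fixed. In the first family only the variable of $c_i$ depends on $U_i$, and it has $\kappa_e\le2Rs/M=0.4d$.

In the second family, one variable for each $Q$ depends on $U_i$, with $b_e=2m/M\le2$. Every pattern on $Q$ occurs in some string of $B$, so $r_e\ge2m/|B|\ge2m^{0.9}$. These variables contribute at most $m^{0.1}\cdot(2R)^2/(2m^{0.9})=o(1)$ to $\sum_e\kappa_e$.

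Hence the lemma applies, and the two laws are at variation distance at most $M2^{-d}=o(1)$. The tester cannot distinguish the two cases.
\end{proof}

\section{Properties that are Closed under Mapping}\label{sec:mapping}

\begin{proof}[Proof of Theorem~\ref{thm:mapping}]
By majority voting, we get a tester $T$ at proximity $\e/4$ that uses $s_1=O(s)$ samples and errs with probability at most $0.1$. Let $\tau=1/(10s_1^2)$, and choose $\ell=O(\e^{-1}\log(s/\e))$ such that $100\exp(-\e\ell/2420)\le\e\tau/20$. If $n<100\ell$, we simply run $T$. So assume that $n\ge100\ell$.

\paragraph{The actual tester.} Select a random sequence $J\in[n]^\ell$. Let $f(x)\in\bits^n$ consist of $\lfloor n/\ell\rfloor$ copies of $x_J$, padded with zeros. Run $T$ on samples of $f(X)$, at a cost of $\ell$ queries per sample.

If $X\in\D$, then $f(X)\in\D$. This gives completeness and preserves one-sided error. From now on, let $X$ be $\e$-far from $\D$. We show that $f(X)$ is $\e/4$-far from $\D$ with probability at least $0.99$, which proves the theorem.

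\paragraph{Typical projections.} Call a pair $(x,x')$ \emph{bad} if $\Delta(x,x')>1.1\,\Delta(x_J,x'_J)+\e/10$. Only pairs at distance greater than $\e/10$ can be bad. By the multiplicative Chernoff bound, each such pair is bad with probability at most $\exp(-\e\ell/2420)$. Let $\beta$ be the probability that two independent samples of $X$ form a bad pair. Then $\beta\le\e\tau/20$ with probability at least $0.99$ over $J$, and we fix such a $J$. Since $\Delta(f(x),f(x'))\ge0.99\,\Delta(x_J,x'_J)$, every pair that is not bad satisfies, for every $y\in\bits^n$,
\begin{equation}\label{eq:pair}
\Delta(x,x')\le\tfrac{10}9\bigl(\Delta(f(x),y)+\Delta(f(x'),y)\bigr)+\e/10 .
\end{equation}

\paragraph{A distribution that $T$ must reject.} Suppose towards a contradiction that $f(X)$ is $\e/4$-close to some $Y\in\D$. Couple $X$ and $Y$ so that $\E[\Delta(f(X),Y)]\le\e/4$. Let $X_y$ denote $X$ conditioned on $Y=y$, and let $\beta_y$ be the probability that two independent samples of $X_y$ form a bad pair. Then $\sum_yY(y)^2\beta_y\le\beta$.

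Call $y$ \emph{heavy} if $Y(y)\ge\tau$, and \emph{light} otherwise. By Eq.~\eqref{eq:pair} and averaging over $x'\sim X_y$, for each heavy $y$ there is a string $g(y)$ such that
\[
\E[\Delta(X_y,g(y))]\le\tfrac{20}9\,\E[\Delta(f(X_y),y)]+\e/10+\beta_y .
\]
Let $X^*$ equal $g(Y)$ when $Y$ is heavy, and $X$ otherwise. The sum of $Y(y)\beta_y$ over heavy $y$ is at most $\beta/\tau$, and so
\[
\dist(X,X^*)\le\frac{20}9\cdot\frac\e4+\frac\e{10}+\frac\e{20}<\frac{3\e}4 .
\]
Therefore $X^*$ is $\e/4$-far from $\D$, and $T$ accepts it with probability at most $0.1$.

\paragraph{The same distribution is accepted.} Extend $g$ by drawing $g(y)\sim X_y$ independently for each light $y$ in the support of $Y$. Every outcome satisfies $g(Y)\in\D$. So $T$ accepts with probability at least $0.9$ when given $g(y_1),\dots,g(y_{s_1})$, where the $y_i$'s are independent samples of $Y$.

A sample of $X^*$ is generated by drawing $y\sim Y$, and then outputting $g(y)$ if $y$ is heavy and a fresh sample of $X_y$ if it is light. The two experiments can thus be coupled to agree unless some light value occurs twice among the $y_i$'s. That event has probability at most $\binom{s_1}2\tau\le0.05$. Hence $T$ accepts $X^*$ with probability at least $0.85$, a contradiction.
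\end{proof}

\section{The Dependence on the Proximity Parameter}\label{sec:eps}

\subsection{Testing at all scales}

Let $K=\lceil\log(8/\e)\rceil$ and $\lambda=\lceil\ln(1000mK/\e)\rceil$. Select a random sequence $J$ of length $2^K\lambda$, and for $k\in[K]$ let $J_k$ be its prefix of length $2^k\lambda$. A \emph{$k$-cell} is a set of the form $\{x:x_{J_k}=\sigma\}$.

Call a pair $(x,y)$ \emph{misleading} if, for some $k$, we have $x_{J_k}=y_{J_k}$ and $\Delta(x,y)>2^{-k}$. Each fixed pair is misleading with probability at most $Ke^{-\lambda}\le\e/(1000m)$.

\begin{lemma}[Distance via projections]\label{lem:scales}
For every $J$ and all distributions $X,Y$,
\[
\dist(X,Y)\le\frac\e8+\sum_{k=1}^K2^{-k}\,\TV(X_{J_k},Y_{J_k})+\beta(X,Y),
\]
where $\beta(X,Y)=\sum_{y:Y(y)>0}\Pr_{x\sim X}[(x,y)\text{ is misleading}]$.
\end{lemma}

\begin{proof}
For $k=K,K-1,\dots,1$, match inside each $k$-cell as much as possible of the still unmatched mass of $X$ and $Y$. Match what remains arbitrarily. The partitions are nested, so after step $k$ the mass matched inside a $k$-cell $S$ is $\min(X(S),Y(S))$. Thus, under this coupling, $\Pr[X_{J_k}\ne Y_{J_k}]\le\TV(X_{J_k},Y_{J_k})$ for all $k$.

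The coupled pair is misleading with probability at most $\beta(X,Y)$. For a pair $(x,y)$ that is not misleading, let $k^*$ be the largest $k$ with $x_{J_k}=y_{J_k}$, or $0$ if there is none. Then
\[
\Delta(x,y)\le2^{-k^*}=2^{-K}+\sum_{k:\,x_{J_k}\ne y_{J_k}}2^{-k}.
\]
The lemma follows by taking expectations.
\end{proof}

\paragraph{The generic tester.} Let $\e_k=2^k\e/(8k^2)$, so that $\sum_k2^{-k}\e_k<0.21\e$. For each $k\in[K]$ with $\e_k<1$, run a standard-model tester at proximity $\e_k$ on the restrictions of the samples to $J_k$. Reduce its error to $2^{-k}/10$ by $O(k)$ repetitions, and accept if and only if all these tests accept.

If the standard tester takes $\sigma(\eta)$ samples at proximity $\eta$, then the query complexity is $O\bigl(\lambda\sum_kk2^k\sigma(\e_k)\bigr)$. We note that
\begin{equation}\label{eq:sums}
\sum_{k\le K}k2^k\e_k^{-c}=O(\e^{-c})\ \text{ for every constant } c>1,\qquad\sum_{k\le K}k2^k\e_k^{-1}=O(K^4/\e).
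\end{equation}

\subsection{Testing equality}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
In the standard model, equality can be tested with $O(m^{2/3}/\eta^{4/3}+\sqrt m/\eta^2)$ samples, even if only one of the two supports is bounded by $m$ (see~\cite[Apdx.~A.4]{GR}, which builds on~\cite{CDVV,DK}). We plug this into the generic tester. The query bound follows from Eq.~\eqref{eq:sums}, and equal distributions are accepted with probability at least $0.9$.

Now let $\dist(X,Y)>\e$, where $Y$ has support size at most $m$. Then $\E_J[\beta(X,Y)]\le\e/1000$, so $\beta(X,Y)\le\e/10$ with probability at least $0.99$. In that case Lemma~\ref{lem:scales} gives a $k$ with $\TV(X_{J_k},Y_{J_k})>\e_k$, and the $k$th test rejects with probability at least $0.95$.

For the lower bound, recall that the foregoing sample complexity is optimal for distributions over $[m]$~\cite{CDVV}. Encode $[m]$ in $\bits^n$ by a code of relative distance $1/4$. Distributions at variation distance $\eta$ are mapped to distributions at distance at least $\eta/4$, so the lower bound carries over.
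\end{proof}

\subsection{Testing uniformity and being grained}

\begin{lemma}[Being grained, in the standard model]\label{lem:grained}
Over any finite domain, being $m$-grained can be tested in the standard model with $O(m\log m/\eta+\sqrt m/\eta^2)$ samples.
\end{lemma}

\begin{proof}
Take $O(m\log m/\eta)$ samples of the tested distribution $Z$, and reject if more than $m$ distinct elements appear. Let $H$ be the set of elements with empirical frequency above $4/(\eta m)$, and let $S$ contain the other elements seen. For $z\in S$, let $Q(z)$ be the multiple of $1/m$ nearest to the frequency of $z$. Set $Q(\star)=1-Q(S)$ and $Q(\bot)=0$. Reject if $Q(\star)<0$, or if $H$ is empty and $Q(\star)>0$.

Let $\phi$ fix $S$, map $H$ to $\star$, and map everything else to $\bot$. Test whether $\phi(Z)$ equals the known distribution $Q$ or is $\eta/2$-TV-far from it. This takes $O(\sqrt m/\eta^2)$ fresh samples~\cite{DK}.

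Suppose that $Z$ is $m$-grained. By Bernstein's inequality and a union bound, with probability at least $0.99$ the following hold: all elements of probability above $8/(\eta m)$ are in $H$, and all other frequencies are accurate to within less than $1/(2m)$. Then $\phi(Z)=Q$.

Conversely, suppose that the identity test is reached and $\TV(\phi(Z),Q)\le\eta/2$. Spreading $Q(\star)$ over $H$ in proportion to $Z$ gives a distribution that is $\eta/2$-TV-close to $Z$. Since $Q(\star)$ is a multiple of $1/m$, we can round each probability in $H$ up or down to a multiple of $1/m$ while keeping their sum. This costs at most $|H|/m\le\eta/4$. So $Z$ is $\eta$-TV-close to being $m$-grained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
We plug Lemma~\ref{lem:grained} into the generic tester. The query bound follows from Eq.~\eqref{eq:sums}. Completeness holds because projections of $m$-grained distributions are $m$-grained.

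\paragraph{Soundness.} With probability at least $0.99$ over $J$, two independent samples of $X$ form a misleading pair with probability at most $\e/(10m)$. Fix such a $J$, and suppose that each $X_{J_k}$ is $\e_k$-TV-close to being $m$-grained. We must show that $X$ is $\e$-close to a single $m$-grained distribution. We find it by systematic sampling~\cite{Madow}.

Sort the strings lexicographically by $x_J$, and assign them consecutive subintervals of $[0,1)$ of lengths $X(x)$. Every $k$-cell then occupies an interval. Pick $u\in[0,1)$ uniformly, and let $Y$ be uniform over the multiset of strings whose intervals contain the points $(i+u)/m$, for $i=0,\dots,m-1$. This $Y$ is $m$-grained.

Consider a cell $S$, and let $\varphi$ be the fractional part of $mX(S)$. The number of points in $S$ is $mX(S)$ rounded up or down, and its mean is $mX(S)$. Hence
\[
\E_u|Y(S)-X(S)|=2\varphi(1-\varphi)/m,
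\]
which is at most twice the distance from $X(S)$ to the nearest multiple of $1/m$. Summed over the $k$-cells, these distances are at most $2\e_k$. So $\E_u[\TV(X_{J_k},Y_{J_k})]\le2\e_k$. A random one of the $m$ selected strings is distributed as $X$, and so $\E_u[\beta(X,Y)]\le\e/10$. By Lemma~\ref{lem:scales}, some $u$ gives $\dist(X,Y)\le\e/8+0.42\e+\e/10<\e$.

\paragraph{Uniformity.} An $m$-grained distribution is uniform over a multiset of $m$ strings. Overwrite $\lceil\log m\rceil$ locations of these strings with distinct indices, all XORed with one random mask. The result is uniform over an $m$-subset, and the expected cost is $\lceil\log m\rceil/(2n)\le\e/2$. So it suffices to test for being $m$-grained at proximity $\e/2$.

\paragraph{A lower bound in the standard model.} We show that testing $m$-grainedness over a domain of size $O(m)$ takes $\Omega(m/(\eta\log^2m)+\sqrt m/\eta^2)$ samples, for sufficiently small $\eta$. Paninski~\cite{Pan} showed that $\Omega(\sqrt m/\eta^2)$ samples are needed to distinguish the uniform distribution on $[m]$ from a random perturbation with probabilities $(1\pm4\eta)/m$. The latter is $\eta$-TV-far from being $m$-grained, which gives the second term.

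For the first term we may assume that $m$ is large. Let $d=2\lceil\log m\rceil$ and $k=\lfloor1/(20\eta)\rfloor$. If $k>m/2$, the second term dominates. If $k<4d$, then $1/\eta=O(\log m)$ and the $\Omega(m/\log m)$ bound of~\cite{CSY} suffices. So assume that $4d\le k\le m/2$.

Let $W$ be binomial with parameters $2d$ and $1/2$. Let $U$ and $U'$ be $(W-d)/2$ conditioned on $W$ being even and odd, respectively. Their first $d$ moments agree, because $\sum_j(-1)^j\binom{2d}jj^i=0$ for $i<2d$. Also, $U$ is an integer and $U'$ is half an odd integer. Take $h=\lfloor m/(2k)\rfloor$ pairs of elements, give the $i$th pair probabilities $(k\pm U_i)/m$, and put the remaining probability on one more element. If the $U_i$'s are independent copies of $U$, this distribution is $m$-grained. If they are copies of $U'$, its variation distance from being $m$-grained is at least $h/(2m)\ge1/(8k)>\eta$.

Take a Poisson number of samples with mean $t=km/(16d)$. For each pair, Lemma~\ref{lem:poisson} applies with $R=2d$, $r_e=tk/m$ and $b_e=\pm t/m$, since $\sum_e\kappa_e=8d^2t/(km)=d/2$. So the two cases are at variation distance at most $h2^{-d}=o(1)$, and $\Omega(t)=\Omega(m/(\eta\log m))$ samples are needed.

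\paragraph{Moving to the DoHO model.} Encode the domain by a code of relative distance $1/4$. Suppose that the encoding of $P$ is $\e$-close to an $m$-grained $Y$. Decoding $Y$ to the nearest codeword gives an $m$-grained distribution that is $8\e$-TV-close to $P$. So the foregoing bound holds in the DoHO model with $\eta=8\e$.

Finally, consider a tester for uniformity that makes $q\le n/(100\lceil\log m\rceil)$ queries. As in~\cite[Prop.~2.10]{GR}, an $m$-grained distribution can be made uniform by changing $\lceil\log m\rceil$ randomly chosen locations, and the tester reads one of them with probability at most $0.01$. So it accepts every $m$-grained distribution with probability at least $0.65$. It also rejects every distribution that is $\e$-far from being $m$-grained with probability at least $2/3$. After error reduction it is a tester for being $m$-grained, so $q=\Omega(s/\log^2m)$. If instead $q>n/(100\lceil\log m\rceil)$, then $q=\Omega(s)$ by the assumption on $n$.
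\end{proof}

\end{document}
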